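# The magnetic Moyal algebra: optimal symbol classes and dependence on the field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Măntoiu and Purice attached to each magnetic field $B$ of tempered growth a $*$-algebra $\mathcal M^B$ of distributions on phase space. They identified it with an operator algebra and proved that it contains the smooth symbols of uniform polynomial growth. We determine exactly which distributions belong to $\mathcal M^B$ for all fields of a given growth, and we find the sharp exponents for a four-parameter scale of symbol classes. We construct a maximal space of symbols that is an algebra for all magnetic products at once, and we decide when $\mathcal M^B=\mathcal M^{B'}$. Finally, we show that tempered growth of $B$ is necessary, and we settle the Calderón–Vaillancourt problem for polynomial fields.

## 1. Introduction

### Setting

Let $N\ge2$, $\Xi=\mathbb R^{2N}$, $\mathcal S=\mathcal S(\mathbb R^N)$ and
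$$\|u\|_{r,n}=\max_{|\beta|\le r}\sup_y\,\langle y\rangle^n|\partial^\beta u(y)|.$$
Write $\mathcal O=C^\infty_{\rm pol}$ for the smooth functions each of whose derivatives is polynomially bounded. A *field* is a real closed 2-form $B=dA$, viewed as an antisymmetric matrix. Except in Theorem 5(a), $B$ and $A$ have coefficients in $\mathcal O$.

For $f\in\mathcal S'(\Xi)$, the Weyl operator $\operatorname{Op}(f)$ has kernel
$$K_f(x,y)=(2\pi)^{-N}\int e^{i(x-y)\cdot p}f\big(\tfrac{x+y}2,p\big)\,dp .$$
The magnetic Weyl operator $\operatorname{Op}^A(f)$ of [KO, MP] has kernel $e^{-i\Gamma^A}K_f$, where $\Gamma^A(x,y)=\int_{[x,y]}A$. Composition of operators corresponds to the product $\circ^B$ given by
$$K_{f\circ^Bh}(x,y)=\int e^{-i\Phi(x,z,y)}K_f(x,z)K_h(z,y)\,dz,\tag{1}$$
where $\Phi(x,z,y)$ is the flux of $B$ through the oriented triangle with vertices $x,z,y$. The product extends by duality. The *magnetic Moyal algebra* $\mathcal M^B$ consists of the $f\in\mathcal S'(\Xi)$ that multiply $\mathcal S(\Xi)$ into itself on both sides. For $B=0$ it was studied in [An, GV].

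### Known results

The main theorem of Măntoiu and Purice [MP, §4] is the following. We use it freely.

> **Theorem MP.** The map $\operatorname{Op}^A$ is a $*$-isomorphism of $(\mathcal M^B,\circ^B)$ onto $\mathfrak M=\{T:\ T,T^*\in\mathcal L(\mathcal S)\}$. Moreover, $\mathcal M^B$ contains $C^\infty_{\rm pol,u}(\Xi)$, the smooth functions whose derivatives are all $O(\langle(x,p)\rangle^m)$ for one $m$.

Iftimie, Măntoiu and Purice [IMP1, Lemma 2.1] added the Hörmander classes $S^m_{\rho,\delta}$ with $\rho\ge0$, $\delta<1$. Together with the functions in $\mathcal O$ depending on $x$ alone, these are the largest classes I know to have been placed in every $\mathcal M^B$. (Both papers also list the Fourier transforms of finite measures. This is a slip: multiplication by $e^{-|x_1|}$ does not preserve $\mathcal S$.)

These classes need not be closed under the product. For $B=x_1^2\,dx_1\wedge dx_2$, the symbol $e^{ip_1}\circ^Be^{ip_2}$ has a phase quadratic in $x_1$ and belongs to none of them.

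Boundedness on $L^2$ for $S^0_{\rho,\delta}$ is known when $B$ and all its derivatives are bounded [IMP1, §3]. The recent $L^q$ theory of Nielsen, Peluso and Thorn [NPT] has the same hypothesis. For unbounded fields there is a sufficient condition in terms of field-dependent modulation spaces [BB], and [IMP2] names such fields as a direction for further work.

### New results

For $-1\le\kappa<\infty$, let $\mathcal B_\kappa$ be the set of fields with $\partial^\beta B=O(\langle x\rangle^{\kappa+\varepsilon})$ for all $\beta$ and all $\varepsilon>0$. Let $\mathcal B_\infty$ be the set of all fields in $\mathcal O$. Put
$$\mathcal U_\kappa=\bigcap_{B\in\mathcal B_\kappa}\mathcal M^B .$$
Thus $\mathcal U_\infty$ is the largest space that can replace $C^\infty_{\rm pol,u}$ in Theorem MP. We describe it by differentiating along the rays issuing from $x$:
$$L_x=\langle x\rangle^{-1}(y-x)\cdot\nabla_y,\qquad |u|_{x;r,n}=\max_{0\le j\le n}\|L_x^ju\|_{r,n}.$$
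Consider three conditions on an operator $T$. The estimates are required for all $x\in\mathbb R^N$ and $u\in\mathcal S$.

- $(E_\kappa)$, for $\kappa<\infty$: for each $k$ there are $n,C$ with
$$|Tu(x)|\le C\langle x\rangle^{-k}\max_{r\le n}\,\langle x\rangle^{-(1+\kappa)r}|u|_{x;r,n}.$$
- $(E_\infty)$: there is $r$ such that for each $k$ there are $n,C$ with $|Tu(x)|\le C\langle x\rangle^{-k}|u|_{x;r,n}$.
- $(P)$: there is $r$ such that for each $k$ there are $n,C$ with $|Tu(x)|\le C\langle x\rangle^{-k}\|u\|_{r,n}$.

None of them involves a magnetic field.

**Theorem 1 (the optimal class).** *Let $-1\le\kappa\le\infty$. A distribution $f$ belongs to $\mathcal U_\kappa$ if and only if $\operatorname{Op}(f)$ and $\operatorname{Op}(\bar f)$ belong to $\mathcal L(\mathcal S)$ and satisfy $(E_\kappa)$.*

For $m,a,b,\delta,\tau\ge0$, let $\Sigma=\Sigma^m(a,b,\delta,\tau)$ be the Fréchet space of symbols with
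$$|\partial_x^\alpha\partial_p^\beta f|\le C_{\alpha\beta}\,\langle x\rangle^{m+a|\alpha|+b|\beta|}\langle p\rangle^{m+\delta|\alpha|+\tau|\beta|}.$$
The classes $C^\infty_{\rm pol,u}$ and $S^m_{\rho,\delta}$ above fall under the case $a=b=\tau=0$.

Say that $B$ has *exact order* $\kappa>-1$ if $\partial^\beta B=O(\langle x\rangle^\kappa)$ for all $\beta$ and $B=B_0+o(|x|^\kappa)$ at infinity. Here $B_0\neq0$ is a smooth closed form on $\mathbb R^N\setminus\{0\}$ with coefficients homogeneous of degree $\kappa$. Examples are the nonzero polynomial fields of degree $\kappa$, and $d(\langle x\rangle^\kappa x_1\,dx_2)$. By convention, $B=0$ has exact order $-1$.

**Theorem 2 (sharp exponents).** *Let $B$ be any one field of exact order $\kappa$. The following are equivalent:*

1. *$\Sigma\subset\mathcal M^B$;*
2. *$\Sigma\subset\mathcal U_\kappa$;*
3. *$\delta<1$ and $\ b+\tau\max\{1+\kappa,\ a/(1-\delta)\}<1$.*

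*Moreover, $\Sigma\subset\mathcal U_\infty$ if and only if $\delta<1$, $b<1$ and $\tau=0$.*

Let $\mathfrak P$ be the set of $T\in\mathfrak M$ such that $T$ and $T^*$ satisfy $(P)$. Let $\mathcal P=\operatorname{Op}^{-1}(\mathfrak P)$.

**Theorem 3 (a maximal field-independent algebra).**

*(a) For every field $B=dA$, the space $\mathcal P$ is a unital $*$-subalgebra of $\mathcal M^B$, and $\operatorname{Op}^A$ maps it $*$-isomorphically onto $\mathfrak P$.*

*(b) $\mathcal P$ contains $\Sigma^m(a,b,\delta,0)$ whenever $b,\delta<1$. It also contains the functions in $\mathcal O$ of $x$ alone and all compactly supported distributions.*

*(c) If $\mathcal P\subset\mathcal C\subset\mathcal U_\infty$ and $\mathcal C$ is closed under $\circ^B$ for one field $B$, then $\mathcal C=\mathcal P$. The inclusion $\mathcal P\subset\mathcal U_\infty$ is strict.*

The dependence on the field is governed by the vector
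$$G^B(x,y)=\int_0^1s\,B\big(x+s(y-x)\big)(y-x)\,ds .$$

**Theorem 4 (classification).** *For two fields $B,B'$, the following are equivalent:*

1. *$\mathcal M^B\subset\mathcal M^{B'}$;*
2. *$\mathcal M^B=\mathcal M^{B'}$ as sets;*
3. *for all $\beta$ and $\varepsilon>0$ there are $n,C$ with $|\partial_y^\beta G^{B'-B}(x,y)|\le C\langle x\rangle^\varepsilon\langle y\rangle^n$.*

*These conditions hold if $B'-B\in\mathcal B_{-1}$. They fail if $B'-B$ has exact order $\kappa>-1$. In particular, distinct polynomial fields have incomparable Moyal algebras.*

**Theorem 5 (the hypotheses on the field).**

*(a) If $B$ is merely continuous and $\mathcal S(\Xi)\circ^B\mathcal S(\Xi)\subset\mathcal S(\Xi)$, then $B\in\mathcal O$.*

*(b) Let $B$ be a nonconstant polynomial field, and let $0\le\delta\le\rho\le1$, $\delta<1$. Then $\operatorname{Op}^A(f)$ is bounded on $L^2$ for every $f\in S^0_{\rho,\delta}$ if and only if $\rho=1$.*

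The "if" part of Theorem 5(b) is an application of a theorem of Ricci and Stein [RS]. The proofs also use standard wave-packet expansions; see [CHP] for their use in the magnetic calculus. The main new step is Lemma 3, which combines Baire's theorem with potentials producing prescribed oscillations across the rays from $x$.

## 2. Preliminaries

Fix $g\in C_c^\infty(\{|y|<1\})$ with $g\ge0$ and $g=1$ near $0$. Put $g_{z,\eta}(y)=e^{i\eta\cdot y}g(y-z)$. Fix also $\theta\in C_c^\infty(\{|y|<1/4\})$ with $\theta=1$ for $|y|\le1/8$. For $T\in\mathcal L(\mathcal S)$, we let $r_0$ denote an integer such that
$$\|Tu\|_{0,0}\le C\|u\|_{r_0,r_0}.\tag{2}$$
The Landau–Kolmogorov inequality on unit balls gives
$$\|v\|_{j,k}^2\le C\,\|v\|_{0,2k+l}\,\|v\|_{2j,-l}.\tag{3}$$

If $T$ has kernel $K$ and $\Omega\in\mathcal O(\mathbb R^{2N})$, let $T_\Omega$ be the operator with kernel $\Omega K$. Write $T^A$ when $\Omega=e^{-i\Gamma^A}$. Then
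$$\operatorname{Op}^A(f)=\operatorname{Op}(f)^A,\qquad (T^A)^*=(T^*)^A,\qquad (T^A)^{A'}=T^{A+A'}.$$

**Lemma 1.** *Let $T\in\mathcal L(\mathcal S)$. For $u\in\mathcal S$,*
$$T_\Omega u(x)=T\big(\Omega(x,\cdot)u\big)(x).$$
*If this function is rapidly decreasing for every $u$, then $T_\Omega\in\mathcal L(\mathcal S)$.*

*Proof.* The identity $\langle K,\Psi\rangle=\int T(\Psi(x,\cdot))(x)\,dx$ holds for tensor products $\Psi$. By (2) and density, it holds for all $\Psi\in\mathcal S(\mathbb R^{2N})$. Taking $\Psi=\Omega\cdot(v\otimes u)$ gives the formula.

The map $x\mapsto\Omega(x,\cdot)u$ is smooth with values in $\mathcal S$, and every seminorm of every derivative grows at most polynomially. Hence $T_\Omega u\in\mathcal O$. By (3), a rapidly decreasing element of $\mathcal O$ lies in $\mathcal S$. The closed graph theorem gives continuity. ∎

Differentiating $\Gamma^A(x,y)=\int_0^1A(x+s(y-x))\cdot(y-x)\,ds$ and integrating by parts in $s$ gives
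$$\nabla_y\Gamma^A(x,y)=A(y)+G^B(x,y),\qquad (y-x)\cdot G^B(x,y)=0.\tag{4}$$

**Lemma 2.** *(a) If $\mu>-1$ and $\partial^\beta B=O(\langle z\rangle^\mu)$ for all $\beta$, then $|\partial_y^\beta G^B|\le C_\beta(\langle x\rangle\langle y\rangle)^{1+\mu}$.*

*(b) If $B$ has exact order $\kappa>-1$, there are a unit vector $\omega$ and a vector $v\ne0$ such that $R^{-1-\kappa}G^B(R\omega,y)\to v$ as $R\to\infty$, uniformly for $|y|\le1$.*

*Proof.* (a) The derivative is bounded by $C\langle x-y\rangle\int_0^1\langle x+s(y-x)\rangle^\mu ds$. This gives the claim at once for $\mu\ge0$. For $-1<\mu<0$, use that the integral of $\langle z\rangle^\mu$ over any segment of length $\ell$ is $O(\langle\ell\rangle^{1+\mu})$.

(b) For $s<1$ we have $R^{-\kappa}B((1-s)R\omega+sy)\to(1-s)^\kappa B_0(\omega)$, uniformly for $|y|\le 1$. A majorant is $C(1+(1-s)^\kappa)$. So the limit exists and equals
$$v=-\frac{B_0(\omega)\omega}{(\kappa+1)(\kappa+2)}.$$
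For the Euler vector field $E$, Cartan's formula gives $d(\iota_EB_0)=(\kappa+2)B_0\ne0$. Hence $B_0(\omega)\omega\ne0$ for some $\omega$. ∎

## 3. Proof of Theorem 1

Since $0\in\mathcal B_\kappa$, Theorem MP reduces the proof to the following statement. An operator $T\in\mathcal L(\mathcal S)$ satisfies $(E_\kappa)$ if and only if $T^A\in\mathcal L(\mathcal S)$ whenever $dA\in\mathcal B_\kappa$.

### Sufficiency

Fix $u\in\mathcal S$ and put $u_x=e^{-i\Gamma^A(x,\cdot)}u$. By (4),
$$L_x^ju_x=e^{-i\Gamma^A(x,\cdot)}\Big(L_x-i\langle x\rangle^{-1}(y-x)\cdot A(y)\Big)^ju .$$
The function following the exponential stays in a bounded subset of $\mathcal S$ as $x$ varies.

If $\kappa<\infty$, apply (4) and Lemma 2(a) with $\mu=\kappa+1/n$. This gives $|u_x|_{x;r,n}\le C\langle x\rangle^{(1+\kappa)r+1}$ for $r\le n$.

If $\kappa=\infty$, we get $|u_x|_{x;r,n}\le C\langle x\rangle^{\nu}$, where $\nu$ depends on $A$ and $r$ but not on $n$.

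In both cases $(E_\kappa)$ shows that $T^Au(x)=Tu_x(x)$ is rapidly decreasing. Lemma 1 applies.

### Necessity

**Lemma 3.** *Let $\kappa<\infty$, and suppose that $T^A\in\mathcal L(\mathcal S)$ whenever $dA\in\mathcal B_\kappa$. For each $l$ there is $\varepsilon\in(0,1]$ with the following property. For every integer $s>r_0+N$ there are $n,C,R_0$ such that*
$$|Tu(x)|\le CR^{-l}\Lambda^N|u|_{x;0,n}+C\Lambda^{r_0+N-s}\|u\|_{r_0+s,n}\tag{5}$$
*for $u\in\mathcal S$, $R=|x|\ge R_0$ and $\Lambda=R^{1+\kappa+\varepsilon}$.*

*Proof.* **Step 1: uniformity in the potential.** Let $\mathcal A$ be the Fréchet space of real smooth 1-forms for which all the norms
$$\pi_j(A)=\max_{|\beta|\le j}\sup_z\,\langle z\rangle^{|\beta|-1-\kappa-1/j}|\partial^\beta A(z)|,\qquad j\ge1,$$
are finite. For $A\in\mathcal A$ we have $dA\in\mathcal B_\kappa$. Also $\theta(\cdot/R)A\to A$ in $\mathcal A$ as $R\to\infty$, so compactly supported forms are dense. Put
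$$F_\nu=\{A\in\mathcal A:\ |T^Av(x)|\le\nu\langle x\rangle^{-l}\|v\|_{\nu,\nu}\ \text{ for all }x\text{ and all }v\in C_c^\infty\}.$$
These sets cover $\mathcal A$ by hypothesis, and they are closed by Lemma 1. By Baire's theorem there are $\nu$, $j$, $c>0$ and a compactly supported $A_0$ such that $A_0+A\in F_\nu$ whenever $\pi_j(A)\le c$.

All $y$-derivatives of $\Gamma^{A_0}$ are bounded on $\mathbb R^{2N}$, because every segment meets $\operatorname{supp}A_0$ in a set of bounded length. Replacing $v$ by $e^{i\Gamma^{A_0}(x,\cdot)}v$ therefore gives
$$\big|T\big(e^{-i\Gamma^A(x,\cdot)}v\big)(x)\big|\le C\langle x\rangle^{-l}\|v\|_{\nu,\nu}\qquad(\pi_j(A)\le c,\ v\in C_c^\infty).\tag{6}$$
Set $\varepsilon=1/(2j)$.

**Step 2: test potentials.** Write $x=R\omega$. On the half-space $y\cdot\omega<R$, use the coordinates
$$t=y\cdot\omega,\qquad w=\frac{y-t\omega}{1-t/R}\in\omega^\perp .$$
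Since $y-x=(1-t/R)(w-R\omega)$, the function $w$ is constant on rays from $x$, and $L_x=\langle x\rangle^{-1}(t-R)\partial_t$.

Let $D=\{|t|\le R/2,\ |w|\le R\}$. Up to a rotation, the coordinate change on $D$ is a fixed diffeomorphism conjugated by the dilation of ratio $R$. Hence, for functions supported in $D$, the norms $\|\cdot\|_{r,n}$ in the two coordinate systems are equivalent uniformly in $x$. Also, on $D$ each $\partial_t^i$ is a combination of $1,L_x,\dots,L_x^i$ with uniformly bounded coefficients.

Choose a smooth $\chi$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[3/4,\infty)$. For $\eta\in\omega^\perp$, define
$$A_\eta=-(\eta\cdot w)\,\theta\big(w/(8R)\big)\;d\big[\chi(t/R)\big],$$
extended by zero to $t\ge R$. This form is supported at distance comparable to $R$ from the origin, and $|\partial^\beta A_\eta|\le C_\beta|\eta|R^{-|\beta|}$. So $\pi_j(A_\eta)\le CR^{-\varepsilon}\le c$ when $|\eta|\le\Lambda$ and $R$ is large.

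For $y\in D$, the function $w$ is constant along the segment from $x$ to $y$, while $\chi(t/R)$ goes from $0$ to $1$. Thus $\Gamma^{A_\eta}(x,y)=-\eta\cdot w(y)$, and (6) becomes
$$|T(e^{i\eta\cdot w}v)(x)|\le CR^{-l}\|v\|_{\nu,\nu}\qquad(\operatorname{supp}v\subset D,\ |\eta|\le\Lambda).\tag{7}$$

**Step 3: decomposition of $u$.** Put $U=\theta(\cdot/R)u$. By (2),
$$|T(u-U)(x)|\le C_nR^{r_0-n}\|u\|_{r_0,n}.$$
For large $n$ this is bounded by the last term of (5).

Take a real $h\in C_c^\infty(\mathbb R^{N-1})$, supported in the unit ball, with $\int h^2=1$. Identify $\omega^\perp$ isometrically with $\mathbb R^{N-1}$ and set
$$v_{z,\eta}(t,w)=h(w-z)\int U(t,w')h(w'-z)e^{-i\eta\cdot w'}dw'.$$
These functions are supported in $D$ for large $R$. Fourier inversion gives
$$U=(2\pi)^{1-N}\iint e^{i\eta\cdot w}v_{z,\eta}\,dz\,d\eta ,$$
with convergence in $\mathcal S$. The $w$-derivatives of $v_{z,\eta}$ fall only on $h(w-z)$. Therefore
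$$\|v_{z,\eta}\|_{\nu,\nu}\le C\langle z\rangle^{-N}|u|_{x;0,\nu+N}.$$
Integrating by parts $s$ times in $w'$ gives
$$\|e^{i\eta\cdot w}v_{z,\eta}\|_{r_0,r_0}\le C\langle z\rangle^{-N}\langle\eta\rangle^{r_0-s}\|u\|_{r_0+s,r_0+N}.$$
Use (7) and the first bound for $|\eta|\le\Lambda$. Use (2) and the second bound for $|\eta|>\Lambda$. Integration in $z$ and $\eta$ yields (5). ∎

We now deduce $(E_\kappa)$. Bounded $x$ are covered by (2).

Let $\kappa<\infty$. Given $k$, choose $l\ge k+(2+\kappa)N$. The first term of (5) then has the required form. The second equals
$$C\,R^{(1+\kappa)(2r_0+N)+\varepsilon(r_0+N-s)}\cdot R^{-(1+\kappa)(r_0+s)}\|u\|_{r_0+s,n}.$$
Choose $s$ so that the first exponent is at most $-k$, and increase $n$ so that $n\ge r_0+s$. This proves $(E_\kappa)$.

Let $\kappa=\infty$. Given $k$, apply Lemma 3 with growth parameter $k$, with $l=k+(2+k)N$ and with $s=r_0+N+1$. Since $\Lambda^{-1}\le R^{-k}$, we obtain $(E_\infty)$ with $r=2r_0+N+1$. This value is independent of $k$. ∎

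### An example

Let $f(x,p)=e^{iQ(p)}$, with $Q$ a real nondegenerate quadratic form. Then $T=\operatorname{Op}(f)$ lies in $\mathfrak M$. Its kernel is $c\,e^{i\phi(x-y)}$, where $\phi$ is a quadratic form that is definite exactly when $Q$ is. Writing $\phi=\phi(x-y)$, we have $L_x\phi=2\phi/\langle x\rangle$.

*If $Q$ is definite, then $f\in\mathcal U_\infty$.* Let $R=|x|\geq1$ and $U=\theta(\cdot/R)u$. The contribution of $u-U$ to $Tu(x)$ is $O(R^{N+1-n}\|u\|_{0,n})$. On the support of $U$ we have $|\phi|\asymp R^2$ and
$$e^{i\phi}=\frac{\langle x\rangle}{2i\phi}L_xe^{i\phi}.$$
The transpose of $L_x$ is $-L_x-N/\langle x\rangle$. Integrating by parts $k$ times gives $|TU(x)|\le CR^{-k}|u|_{x;0,k+N+1}$. So $(E_\infty)$ holds, and the same argument applies to $\bar f$.

*In all cases $f\notin\mathcal P$.* For $u=e^{-i\phi(x-\cdot)}g$ we have $Tu(x)=c\int g$, whereas $\|u\|_{r,n}\le C\langle x\rangle^r$.

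*If $Q$ is indefinite, then $f\notin\mathcal U_0$.* Let $x\to\infty$ with $\phi(x)=0$. On $\operatorname{supp}g$, the function $\phi(x-\cdot)$ and its derivatives are $O(\langle x\rangle)$. The same $u$ therefore satisfies $|u|_{x;r,n}\le C\langle x\rangle^r$, and $(E_0)$ fails.

## 4. Proof of Theorem 2

The implication 2 ⇒ 1 is immediate.

### Proof of 3 ⇒ 2

Let $f\in\Sigma$ and $T=\operatorname{Op}(f)$. Put
$$I_u(x,p)=\int e^{i(x-y)\cdot p}f\big(\tfrac{x+y}2,p\big)u(y)\,dy .$$
Fix $s_0$ with $m-(1-\delta)s_0\le-N-1$. Integration by parts in $y$ gives, for some fixed $\nu$,
$$|I_u(x,p)|\le C\langle p\rangle^{-N-1}\langle x\rangle^\nu\|u\|_{s_0,\nu}.\tag{8}$$
Cutting off in $p$ and passing to the limit shows that $Tu(x)=(2\pi)^{-N}\int I_u\,dp$. Estimate (8) covers $|x|\le1$.

Let $R=|x|\ge1$ and $U=\theta(\cdot/R)u$. By (8),
$$|T(u-U)(x)|\le C_nR^{2\nu-n}\|u\|_{s_0,n}\qquad(n\ge\nu).\tag{9}$$
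Choose $\sigma>\max\{1+\kappa,a/(1-\delta)\}$ with $b+\tau\sigma<1$, and put $\Lambda=R^\sigma$. Write $TU(x)=J_1+J_2$, using the cutoffs $\theta(p/\Lambda)$ and $1-\theta(p/\Lambda)$.

On the support of $U$ we have $|x-y|\ge3R/4$. Integrating by parts $s$ times in $p$ gives
$$|J_1|\le C_s(R\Lambda)^{m+N}\big(R^{b-1}\Lambda^\tau\big)^s\|u\|_{0,0}.\tag{10}$$
The coefficient is smaller than any prescribed power of $R^{-1}$ when $s$ is large.

For $|p|\ge\Lambda/8$, integrating by parts $s$ times in $y$ gives
$$|I_U|\le C_sR^{m+N}|p|^m\Big(\frac{R^a|p|^\delta+R^{1+\kappa}}{|p|}\Big)^s\max_{r\le s}R^{-(1+\kappa)r}\|u\|_{r,0}.$$
By the choice of $\sigma$, the fraction is $O(|p|^{-c})$ for some $c>0$. Taking $s$ large and integrating in $p$ bounds $J_2$ as required. So $T$ satisfies $(E_\kappa)$.

In particular, $Tu$ is rapidly decreasing. Moreover,
$$\partial_j\operatorname{Op}(f)=\operatorname{Op}\big(ip_jf+\tfrac12\partial_{x_j}f\big),$$
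and the new symbol lies in the same class with a larger $m$. Hence $T\in\mathcal L(\mathcal S)$. The same holds for $\bar f$, so Theorem 1 gives $f\in\mathcal U_\kappa$.

**The case $\tau=0$ and $b,\delta<1$.** Here (10) gives rapid decay for every $\sigma>0$, and (8) gives $|J_2|\le CR^{\nu-\sigma}\|u\|_{s_0,\nu}$. Taking $\sigma=k+\nu$ and using (9) proves $(P)$ with $r=s_0$. Since $(P)$ implies $(E_\infty)$,
$$\Sigma^m(a,b,\delta,0)\subset\mathcal P\subset\mathcal U_\infty\qquad(b,\delta<1).\tag{11}$$

### Proof of 1 ⇒ 3

By the closed graph theorem, for each $u\in\mathcal S$ the map $f\mapsto\operatorname{Op}^A(f)u$ is continuous from $\Sigma$ to $\mathcal S$. It therefore sends bounded sets to bounded sets.

The Weyl symbol of $|g_{x,\xi}\rangle\langle g_{0,\eta}|$ is
$$f_{x,\xi,\eta}(q,p)=e^{i(\xi-\eta)\cdot q-ix\cdot(p-p_0)}\,W(q-x/2,\,p-p_0),\qquad p_0=\frac{\xi+\eta}2,$$
where $W\in\mathcal S(\Xi)$ is the symbol of $|g\rangle\langle g|$. By Peetre's inequality, a family of these symbols is bounded in $\Sigma$ provided
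$$\langle\xi-\eta\rangle\le C\langle x\rangle^a\langle p_0\rangle^\delta,\qquad\langle x\rangle\le C\langle x\rangle^b\langle p_0\rangle^\tau.\tag{12}$$

Suppose $\delta\ge1$. Then (12) holds for $x=\eta=0$ and all $\xi$. Choose $u$ with $v=\operatorname{Op}^A(W)u\ne0$. The functions $\operatorname{Op}^A(f_{0,\xi,0})u=e^{i\xi\cdot y}v(y)$ are unbounded in $\mathcal S$, a contradiction. So $\delta<1$.

Now suppose $b+\tau\sigma\ge1$, where $\sigma=\max\{1+\kappa,a/(1-\delta)\}$. Put
$$\Lambda=R^{1+\kappa},\qquad h_R=e^{-i\Gamma^A(R\omega,\cdot)}g^2.$$
We claim that, for a suitable unit vector $\omega$ and all large $R$, there is $\eta_R$ with
$$\langle\eta_R\rangle\asymp\Lambda,\qquad|\widehat h_R(\eta_R)|\ge c\Lambda^{-N/2}.\tag{13}$$

If $B=0$, take $A=0$ and $\eta_R=0$. Otherwise take $\omega$ from Lemma 2(b). By (4) and Lemma 2,
$$\|h_R\|_2=\|g^2\|_2,\qquad\|\nabla h_R\|_2\ge c\Lambda,\qquad\|\nabla^2h_R\|_2\le C\Lambda^2.$$
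Thus $\int|\eta|^2|\widehat h_R|^2\ge c\Lambda^2$. The regions $|\eta|\le\Lambda/M$ and $|\eta|\ge M\Lambda$ contribute at most $C\Lambda^2/M^2$ to this integral. For a large fixed $M$, the remaining annulus therefore carries a fixed positive amount of $\int|\widehat h_R|^2$. This proves (13).

Take $x=R\omega$ and $\eta=\eta_R$. Take $\xi=\eta$ if $\sigma=1+\kappa$, and $\xi=\eta+R^\sigma\omega$ otherwise. In both cases $\langle p_0\rangle\asymp R^\sigma$ and (12) holds. But
$$\big|\big(\operatorname{Op}^A(f_{x,\xi,\eta})g\big)(R\omega)\big|=|\widehat h_R(\eta_R)|\ge cR^{-(1+\kappa)N/2}.$$
This contradicts boundedness in $\mathcal S$, and proves condition 3.

Finally, $\Sigma\subset\mathcal U_\infty$ forces condition 3 for every $\kappa$. Hence $\tau=0$ and $b,\delta<1$. The converse is (11). ∎

## 5. Proof of Theorem 3

**(a)** Let $T\in\mathcal L(\mathcal S)$ satisfy $(P)$. By (3) with $l=0$, for each $j$ there is $r$ such that for each $k$ there is $n$ with $\|Tu\|_{j,k}\le C\|u\|_{r,n}$. This property is stable under composition. So $\mathfrak P$ is a unital $*$-algebra.

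For $\Omega\in\mathcal O$ we have
$$\|\Omega(x,\cdot)u\|_{r,n}\le C\langle x\rangle^\nu\|u\|_{r,n+\nu},$$
with $\nu$ depending only on $\Omega$ and $r$. By Lemma 1, $T_\Omega$ satisfies $(P)$ and belongs to $\mathcal L(\mathcal S)$. Hence $T\mapsto T^A$ is a bijection of $\mathfrak P$, with inverse $T\mapsto T^{-A}$. Thus $\operatorname{Op}^A(\mathcal P)=\mathfrak P$, and Theorem MP gives (a).

**(b)** The first assertion is (11). Multiplication by a function in $\mathcal O$ clearly belongs to $\mathfrak P$.

The reflection $\Pi u(x)=u(-x)$ also belongs to $\mathfrak P$. We use the classical identity $\operatorname{Op}(f)\Pi=\operatorname{Op}(\mathcal Ff)$ (cf. [GV]), where $\mathcal F$ is the involution
$$\mathcal Ff(q,p)=\pi^{-N}\iint e^{2i(q\cdot p'-q'\cdot p)}f(q',p')\,dq'dp'.$$
It shows that $\mathcal F\mathcal P=\mathcal P$. If $f$ has compact support, then $\mathcal Ff\in C^\infty_{\rm pol,u}\subset\mathcal P$. Hence $f\in\mathcal P$.

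**(c)** Strictness follows from the example in Section 3.

The set $\mathfrak U=\operatorname{Op}(\mathcal U_\infty)=\{T:\ T^A\in\mathfrak M\text{ for all }A\}$ is invariant under each map $T\mapsto T^A$. So $\operatorname{Op}^A(\mathcal U_\infty)=\mathfrak U$.

Let $f\in\mathcal C$ and $T=\operatorname{Op}^A(f)$. By (a), $ST$ and $TS$ lie in $\mathfrak U$ for every $S\in\mathfrak P$. By Theorem 1, $ST$ and $ST^*$ satisfy $(E_\infty)$ for every such $S$. We show that $T$ satisfies $(P)$; the argument for $T^*$ is identical.

It suffices to prove that for each $k\ge1$ there are $n,C$ with
$$|Tg_{z,\eta}(x)|\le C\langle x\rangle^{-k}\langle z\rangle^n\langle\eta\rangle^{r_0+1}.\tag{14}$$
Indeed, $u=c\iint\langle g_{z,\eta},u\rangle g_{z,\eta}\,dz\,d\eta$, and the coefficients are bounded by $C\langle z\rangle^{-n'}\langle\eta\rangle^{-r}\|u\|_{r,n'}$. So (14) gives $(P)$ with $r=r_0+N+2$.

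Suppose (14) fails for some $k$. Then there are $x_j,z_j,\eta_j$ such that, with $R_j=\langle x_j\rangle$ and $u_j=g_{z_j,\eta_j}$,
$$|Tu_j(x_j)|\ge jR_j^{-k}\langle z_j\rangle^j\langle\eta_j\rangle^{r_0+1}.$$
Comparison with (2) gives $j\langle z_j\rangle^{j-r_0}\langle\eta_j\rangle\le CR_j^k$. Therefore $R_j\to\infty$, $\langle z_j\rangle=R_j^{o(1)}$, and eventually $\langle\eta_j\rangle\le R_j^k$. Pass to a subsequence with $R_{j+1}\ge4R_j\ge16$.

Since $N\ge2$, we can choose $x_j'\perp\eta_j$ with $|x_j'|=R_j^k$. Define
$$Sv(y)=\sum_jg(y-x_j')\,v(y-x_j'+x_j).$$
The adjoint has the same form with $x_j$ and $x'_j$ interchanged. In both sums the supports are disjoint. Hence $\|Sv\|_{r,n}+\|S^*v\|_{r,n}\le C\|v\|_{r,kn}$, so $S\in\mathfrak P$. Also $STu_j(x_j')=Tu_j(x_j)$.

By orthogonality, $L_{x_j'}(\eta_j\cdot y)=\eta_j\cdot y/\langle x_j'\rangle$. This is a linear form of norm at most one. It follows that
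$$|u_j|_{x_j';r,n}\le C_{r,n}\langle\eta_j\rangle^r\langle z_j\rangle^{2n}\le R_j^{kr+o(1)}.$$
Let $r$ be the integer in $(E_\infty)$ for $ST$, and use the decay exponent $r+2$. We obtain
$$R_j^{-k}\le|STu_j(x'_j)|\le R_j^{-k(r+2)+kr+o(1)}=R_j^{-2k+o(1)},$$
a contradiction. ∎

## 6. Proof of Theorem 4

Put $\Omega=e^{-i\Gamma^{A'-A}}$. By Theorem MP, condition 1 says that $T_\Omega\in\mathfrak M$ for every $T\in\mathfrak M$.

Let $\mathcal N$ be the space of smooth functions of $(x,y)$ obeying the bounds in condition 3. It is an algebra, closed under conjugation and under $\partial_y$. We have $|\Omega|=1$ and, by (4),
$$\nabla_y\Omega=-i\big(A'(y)-A(y)+G^{B'-B}\big)\Omega.$$
Hence condition 3 is equivalent to $\Omega\in\mathcal N$.

**3 ⇒ 2.** If $\Omega\in\mathcal N$, then $\|\Omega(x,\cdot)u\|_{n,n}\le C_{n,u}\langle x\rangle$ for all $n$. By Lemma 1, $T\mapsto T_\Omega$ preserves $\mathcal L(\mathcal S)$. It commutes with adjoints, so it preserves $\mathfrak M$. The same applies to $\bar\Omega$, which gives the reverse inclusion.

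**2 ⇒ 1** is trivial.

**1 ⇒ 3.** Suppose $\Omega\notin\mathcal N$. Then there are $\beta$, $\varepsilon>0$ and points $(x_j,y_j)$ with
$$|\partial_y^\beta\Omega(x_j,y_j)|\ge jR_j^\varepsilon\langle y_j\rangle^j,\qquad R_j=\langle x_j\rangle.$$
Since $\Omega\in\mathcal O$, this forces $R_j\to\infty$ and $\langle y_j\rangle=R_j^{o(1)}$.

Let $h_j=\Omega(x_j,\cdot)\,g(\cdot-y_j)^2$. Fourier inversion at $y_j$ gives
$$\int|\eta|^{|\beta|}|\widehat h_j(\eta)|\,d\eta\ge jR_j^\varepsilon.$$
On the other hand, for some fixed $\nu$,
$$|\widehat h_j|\le C,\qquad|\widehat h_j(\eta)|\le CR_j^\nu\langle\eta\rangle^{-|\beta|-N-1}.$$
Put $c=\varepsilon/(|\beta|+N)$. The regions $|\eta|\le R_j^c$ and $|\eta|\ge R_j^\nu$ contribute only $O(R_j^\varepsilon)$ to the integral. So, for large $j$, there is $\eta_j$ with
$$R_j^c\le|\eta_j|\le R_j^\nu,\qquad|\widehat h_j(\eta_j)|\ge R_j^{-\nu(|\beta|+N)}.\tag{15}$$

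Pass to a subsequence with $R_{j+1}\ge4R_j\ge16$, and define
$$T=\sum_j|g_{x_j,0}\rangle\langle g_{y_j,\eta_j}|.$$
Each Schwartz seminorm of $g_{x_j,0}$ and of $g_{y_j,\eta_j}$ is bounded by a power of $R_j$. Their inner products with Schwartz functions decay faster than every power of $R_j$, uniformly on bounded sets; for the second family this uses $|\eta_j|\ge R_j^c$. Hence $T\in\mathfrak M$.

By Lemma 1, $(T_\Omega g_{y_j,0})(x_j)=\widehat h_j(\eta_j)$. If $T_\Omega$ were in $\mathcal L(\mathcal S)$, the left side would be $O(R_j^{-k+o(1)})$ for every $k$. This contradicts (15).

The final assertions of the theorem follow from Lemma 2(a) and 2(b), respectively. ∎

## 7. Proof of Theorem 5

**(a)** Apply (1) to the kernels $u\otimes g$ and $g\otimes u$, with $u\in\mathcal S$. We find that $u(x)u(y)H(x,y)$ is a Schwartz function, where
$$H(x,y)=\int e^{-i\Phi(x,z,y)}g(z)^2dz .$$
In particular $H$ is smooth. Put $\widetilde A(x)=-i\nabla_yH(x,y)|_{y=x}$. Since $H(x,x)$ is constant, differentiating in $y$ and restricting to the diagonal shows that $u^2\widetilde A\in\mathcal S$ for all $u\in\mathcal S$.

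This implies $\widetilde A\in\mathcal O$. Otherwise there would be $\beta$ and widely separated points $x_j\to\infty$ with $|\partial^\beta\widetilde A(x_j)|\ge\langle x_j\rangle^{2j}$. The function $u=\sum_j\langle x_j\rangle^{-j}g(\cdot-x_j)$ would then give a contradiction.

Parametrizing the triangle gives
$$\Phi(x,z,y)=\int_0^1\!\!\int_0^1s\,(y-x)\cdot B\big(z+s(x-z)+st(y-x)\big)(x-z)\,ds\,dt .$$
By continuity of $B$, this equals $(y-x)\cdot G^B(z,x)+o(|y-x|)$ as $y\to x$, uniformly for $z\in\operatorname{supp}g$. Therefore
$$\widetilde A(x)=-\int G^B(z,x)\,g(z)^2dz .$$
The form $-G^B(z,\cdot)$ is the transversal (Poincaré) gauge centred at $z$, so its distributional differential is $B$. Hence $d\widetilde A=\|g\|_2^2B$, and $B\in\mathcal O$.

**(b)** By gauge covariance we may take $A$ polynomial. Then $\Gamma^A$ is a real polynomial.

*The case $\rho=1$.* The operator $\operatorname{Op}(f)$ is bounded on $L^2$, and its kernel is smooth off the diagonal with
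$$|K_f|\le C|x-y|^{-N},\qquad|\nabla K_f|\le C|x-y|^{-N-1};$$
see [St, Ch. VII]. The theorem of Ricci and Stein [RS] states that, for an $L^2$-bounded operator with such a kernel $K$ and any real polynomial $P(x,y)$, the kernel $e^{iP}K$ defines a bounded operator on $L^q$ for $1<q<\infty$. Apply it with $P=-\Gamma^A$.

*The case $\rho<1$.* Suppose all the operators are bounded. The closed graph theorem gives $C,l$ such that, for symbols $f=f(p)$,
$$\|\operatorname{Op}^A(f)\|\le C\max_{|\beta|\le l}\sup_p\,\langle p\rangle^{\rho|\beta|}|\partial^\beta f(p)|.$$
Take $f=F(\cdot/\lambda)$ with $F\in C_c^\infty(\mathbb R^N)$. Since $\rho<1$, the right side tends to $C\|F\|_\infty$ as $\lambda\to\infty$.

Let $d\ge1$ be the degree of $B$ and $B_0$ its leading part. Choose $\omega$ with $J=B_0(\omega)\ne0$, and put $\lambda=R^{d/2}$. Make the substitution $x=R\omega+z/\lambda$ and change gauge. This shows that $\operatorname{Op}^A(f)$ is unitarily equivalent to $\operatorname{Op}^{A_R}(F)$, where $A_R$ is the transversal gauge of the field $\lambda^{-2}B(R\omega+z/\lambda)$.

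As $R\to\infty$, this field tends locally uniformly to $J$. So $A_R$ tends locally uniformly to $A_J(z)=-Jz/2$. Testing on compactly supported functions gives
$$\|\operatorname{Op}^{A_J}(F)\|\le C\|F\|_\infty .$$
Using cutoffs and convergence in $\mathcal S'$, we conclude that $\operatorname{Op}^{A_J}(F)$ is bounded for every bounded smooth $F$.

Choose a vector $v$ with $Jv\ne0$. Choose a real symmetric invertible matrix $M$ with $Mv=-Jv/2$; a multiple of a reflection will do. Let $F(p)=e^{ip\cdot M^{-1}p/2}$. Since $\Gamma^{A_J}(x,y)=x\cdot Jy/2$, the kernel of $\operatorname{Op}^{A_J}(F)$ is
$$c\,e^{-ix\cdot Mx/2}\,e^{ix\cdot(M-J/2)y}\,e^{-iy\cdot My/2},\qquad c\ne0 .$$
We have $v\cdot(M-J/2)y=0$ for all $y$. So, for $u\in\mathcal S$, the function $|\operatorname{Op}^{A_J}(F)u|$ is invariant under translations along $v$. It can lie in $L^2$ only if it vanishes. The operator is nonzero, so this is a contradiction. ∎

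## References

[An] M. A. Antonets, The classical limit for Weyl quantization, *Lett. Math. Phys.* 2 (1978), 241–245.

[BB] I. Beltiţă, D. Beltiţă, Continuity of magnetic Weyl calculus, arXiv:1006.0585.

[CHP] H. D. Cornean, B. Helffer, R. Purice, A Beals criterion for magnetic pseudo-differential operators proved with magnetic Gabor frames, *Comm. Partial Differential Equations* 43 (2018), 1196–1204.

[GV] J. M. Gracia-Bondía, J. C. Várilly, Algebras of distributions suitable for phase-space quantum mechanics I, *J. Math. Phys.* 29 (1988), 869–879.

[IMP1] V. Iftimie, M. Măntoiu, R. Purice, Magnetic pseudodifferential operators, *Publ. RIMS* 43 (2007), 585–623.

[IMP2] V. Iftimie, M. Măntoiu, R. Purice, Quantum observables as magnetic pseudodifferential operators, arXiv:1804.07636.

[KO] M. V. Karasev, T. A. Osborn, Symplectic areas, quantization, and dynamics in electromagnetic fields, *J. Math. Phys.* 43 (2002), 756–788.

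[MP] M. Măntoiu, R. Purice, The magnetic Weyl calculus, *J. Math. Phys.* 45 (2004), 1394–1417; arXiv:math-ph/0401043.

[NPT] M. Nielsen, G. Peluso, M. H. Thorn, $L^p$-boundedness of magnetic pseudodifferential operators, arXiv:2611.32323.

[RS] F. Ricci, E. M. Stein, Harmonic analysis on nilpotent groups and singular integrals I. Oscillatory integrals, *J. Funct. Anal.* 73 (1987), 179–194.

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
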